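\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Contra}{Contra}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\isom}{\cong}

\begin{document}

\title[A local proof of the dichotomy for $G_2$]{A local proof of the dichotomy for generic supercuspidal representations of $G_2$}
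\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savin and Weissman used the theta correspondences in $E_6$ and $E_7$ to match generic supercuspidal representations of $p$-adic $G_2$ with supercuspidal representations of $PGL_3$, up to contragredient, and with generic supercuspidal representations of $PGSp_6$ whose spin L-function has a pole at $s=0$. We give a short local proof of this dichotomy, uniform in $p$. It rests on the Bernstein center, one lemma on exchanging roots, and one orbit computation in $F_4$. It needs no Gelfand--Kazhdan argument, no zeta integrals, no automorphic forms, and no $E_8$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix a prime $p$ and a finite extension $k$ of $\mathbb Q_p$. Savin and Weissman \cite{SW} attached to each generic supercuspidal irreducible representation (``irrep'') of $G_2$ over $k$ either an irrep of $PGSp_6$ or a contragredient pair of irreps of $PGL_3$. They proved that the resulting \textbf{dichotomy}
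$$\Delta \colon \Irr_g^\circ(G_2) \rightarrow \Irr_{g,Spin}^\circ(PGSp_6) \sqcup \frac{\Irr_g^\circ(PGL_3)}{\Contra}$$
is bijective for odd $p$ and injective for $p=2$. Their theorem is an ingredient in later work on the local Langlands correspondence for $G_2$ \cite{HKT}, \cite{GS4}. We give a simpler proof, which yields bijectivity for every $p$.

The original proof has three long parts. Cuspidality of the lifts comes from the Jacquet modules of the minimal representations along each maximal parabolic subgroup. Injectivity comes from a Gelfand--Kazhdan argument for Shalika functionals, carried out on five double cosets. The image is found using the minimal representation of $E_8$, the local and archimedean theory of the Bump--Ginzburg integral \cite{BG}, \cite{Vo}, and a global comparison of $\gamma$-factors. Gan and Savin \cite{GS3} have since proved Howe duality for these dual pairs, through further Jacquet modules and a chain of period relations, and they settled the self-contragredient case left open at $p=2$. So it is the proof that is new here, and not the statement. No result of \cite{SW}, \cite{GS3} or \cite{GS4} is used.

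The first section states the theorem and collects general facts. The second proves a lemma on the exchange of roots, which we apply three times. The lemma is a case of the deformation argument of Gomez--Gourevitch--Sahi \cite{GGS}, which builds on \cite{MW} and \cite{GRS}; we keep track of a modulus character.

The third section concerns Shalika functionals on $PGSp_6$. One exact sequence, a local form of the unfolding in \cite{BG}, bounds Shalika functionals by Whittaker functionals. It also shows that the Shalika functor is exact on certain Bernstein blocks. Deducing such exactness from a free Jacquet module is in the spirit of Chan--Savin \cite{CS}.

The fourth section constructs $\Delta$ and finds its image in terms of Shalika functionals. Comparing the Whittaker coinvariants for the two members of a dual pair is a familiar method \cite{MuS}, \cite{GS1}, \cite{SW}, \cite{GS3}. We use it to bound the \emph{endomorphisms} of a theta lift. The Bernstein center then acts on the lift through a finite-dimensional quotient, and this forces cuspidality. For Gelfand--Graev representations, the underlying torsion-freeness is known from Bushnell--Henniart \cite{BH}. Only the Siegel Jacquet module of the minimal representation is needed.

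The fifth section relates Shalika functionals to the spin L-function, whose pole at $s=0$ is equivalent to the reducibility of an induced representation of $F_4$. We test that representation against a period over a subgroup $G_2 \ltimes U$. The orbit computation is a local analogue of one by Pollack--Wan--Zydor \cite{PWZ} in $E_6$. The unfolding is of the kind used by Ginzburg--Hundley \cite{GH}, who integrate cusp forms on $F_4$ against Eisenstein series on $G_2$. The main new point is that a non-generic Langlands quotient is forced to carry this period. This replaces the global argument.

\subsection*{Conventions}

Algebraic groups are identified with their $k$-points, and reductive groups are split. Representations are smooth and complex, and $\tilde\pi$ is the contragredient of $\pi$. Fix a nontrivial character $\psi$ of $k$. The functors $\Ind$ and $\cInd$ are unnormalized. Put $\delta_H = |\det \Ad|$, computed on the Lie algebra of $H$. If $G$ is unimodular and $\chi$ is a character of $G$, then
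$$\Hom_G(\cInd_H^G \pi, \chi) = \Hom_H(\pi, \chi \delta_H).$$

We write $\pi_{H,\chi}$ for twisted coinvariants; this functor is exact if $H$ is unipotent. If $G$ is reductive with connected center, $\Wh_G(\pi)$ denotes the \emph{coinvariants} for a generic character of a maximal unipotent subgroup. It has dimension at most one for an irrep. The Gelfand--Graev representation $\Gamma(G)$ is compactly induced from the same character.

\section{Dichotomy of representations}

\subsection{The main theorem}

Let $\Pi_6$ and $\Pi_7$ be the minimal representations \cite{GS2} of the adjoint groups $E_6 \supset G_2 \times PGL_3$ and $E_7 \supset G_2 \times PGSp_6$. For a supercuspidal irrep $\tau$ of $G_2$, put
$$\Theta_n(\tau) = \Hom_{G_2}(\tau, \Pi_n).$$
The part of $\Pi_n$ which is supercuspidal for $G_2$ is the direct summand $\bigoplus_\tau \tau \boxtimes \Theta_n(\tau)$.

Let $L \isom GL_3$ be the Levi factor of the Siegel parabolic subgroup of $PGSp_6$, and let $r$ and $i$ be the \emph{normalized} Jacquet and induction functors for this parabolic. We regard representations of $PGL_3$ as representations of $L$.

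Write $\Irr_g^\circ(G)$ for the set of classes of generic supercuspidal irreps of $G$. Let $\Irr_{g,Spin}^\circ(PGSp_6)$ consist of those $\sigma$ for which Shahidi's L-function $L(\sigma, Spin, s)$ has a pole at $s=0$. Let $\Contra$ be the relation $\rho \sim \tilde\rho$.

\begin{thm}
\label{Main}
For each $\tau \in \Irr_g^\circ(G_2)$, exactly one of the following holds.
\begin{enumerate}
\item $\Theta_6(\tau) = 0$, and $\Theta_7(\tau)$ is a generic supercuspidal irrep $\sigma$.
\item $\Theta_6(\tau)$ is the sum of the distinct members of a pair $\{\rho, \tilde\rho\}$ of supercuspidal irreps, and $\Theta_7(\tau)$ is the generic constituent of $i(\rho)$.
\end{enumerate}
Put $\Delta(\tau) = \sigma$ or $\{\rho, \tilde\rho\}$ accordingly. Then, for every $p$,
$$\Delta \colon \Irr_g^\circ(G_2) \rightarrow \Irr_{g,Spin}^\circ(PGSp_6) \sqcup \frac{\Irr_g^\circ(PGL_3)}{\Contra}$$
is a bijection.
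\end{thm}

The map in \cite{SW} is read off in the same way from the unique generic constituent of $\Theta_7(\tau)$, so it coincides with this one.

\subsection{General facts}

Let $G$ be semisimple. For the first two facts see \cite{BD} and \cite[Ch.~VI]{Ren}.
\begin{description}
\item[F1] The center $\mathcal Z_\s$ of a Bernstein block $\s$ is an integral domain, equal to $\CC$ exactly when $\s$ is supercuspidal. The component $C_c^\infty(G)_\s$ is torsion-free over $\mathcal Z_\s$, since it is projective and Bernstein's projective generator is torsion-free. A finitely generated representation killed by an ideal of finite codimension in the Bernstein center has finite length.

Consequently, if $\End_G(\pi)$ is finite-dimensional, then $\pi$ is a union of subrepresentations of finite length. If $\End_G(\pi) = \CC$, then all irreducible subquotients of $\pi$ have the same cuspidal support.

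\item[F2] Suppose that an irrep has cuspidal support on a Levi subgroup $M$. Its Jacquet module for a parabolic subgroup is nonzero if and only if $M$ is conjugate into the Levi factor of that subgroup.

\item[F3] Let $\chi$ be a unitary character of a closed unimodular subgroup $H \subset G$. If $\pi \subset \cInd_H^G \chi$, Frobenius reciprocity gives
$$\End_G(\pi) \hookrightarrow \Hom_H(\pi, \chi).$$
Also $\cInd_H^G \chi = C_c^\infty(G)_{H, \chi^{-1}}$, with $H$ acting by left translation. For a supercuspidal irrep $\pi$, the $\pi$-isotypic part of $C_c^\infty(G)$ is $\bar\pi \boxtimes \pi$. So $\pi$ occurs in $\cInd_H^G \chi$ with multiplicity $\dim \Hom_H(\pi, \chi)$, whenever this is finite.

\item[F4] Let a linear algebraic group $D$ act on a vector group $K$, transitively on its nontrivial characters. Let $D_0$ be the stabilizer of one such character $\chi$. For a representation $E$ of $D \ltimes K$ there is an exact sequence of $D$-modules \cite[\S 5]{BZ}
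$$0 \rightarrow \cInd_{D_0}^D (E_{K,\chi}) \rightarrow E \rightarrow E_K \rightarrow 0.$$
\end{description}

\section{Exchange of roots}
\label{SecEx}

Let $G$ be semisimple, and let $\kappa$ be a nondegenerate invariant form on its Lie algebra $\g$. Fix an $\Lie{sl}_2$-triple with neutral element $h$ and with $[h,f] = -2f$, and a cocharacter $z$ centralizing it. We use the same letter for a cocharacter and its derivative. Let $\g_i$ be the space of $z$-weight $i$, and $\g_{i,j}$ its subspace of $h$-weight $j$. We assume:
\begin{itemize}
\item $\g_i = 0$ for $|i|>2$, and $h$ acts by zero on $\g_{\pm 2}$;
\item the $h$-weights on $\g_0$ are even, and those on $\g_1$ all have the same parity.
\end{itemize}
For an integer $t \geq 0$ of that parity, put
$$\Lie r_t = \g_{0, \geq 2} \oplus \g_{1, \geq 2-t} \oplus \g_{-1, \geq 2+t} \oplus \g_2, \qquad \Lie k_t = \g_{1,-t} \cap \ker(\ad f).$$
If $t>0$, then $\Lie r_t$ is the sum of the positive eigenspaces of $h+tz$. The formula $\psi_f(\exp x) = \psi(\kappa(f,x))$ defines a character of $R_t = \exp(\Lie r_t)$. For a representation $\pi$ of $G$, abbreviate
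$$\pi[t] = \pi_{R_t, \psi_f}.$$
The centralizer $D$ of $z$ and the triple acts on $\pi[t]$.

\begin{lem}
\label{Exchange}
The elements of $\exp(\Lie k_t)$ act on $\pi[t]$, and there is an isomorphism of $D$-modules
$$\pi[t]_{\exp(\Lie k_t)} \isom \pi[t+2] \otimes \left| \det \left( \Ad |_{\g_{-1,t+2}} \right) \right|.$$
\end{lem}
\proof
Grade $\g$ by $h + (t+1)z$, and let $\Lie a$ be the part of degree at least $2$. The part of degree $1$ is $\Lie x \oplus \Lie y$, where $\Lie x = \g_{-1,t+2}$ and $\Lie y = \g_{1,-t}$. We have
$$\Lie r_t = \Lie a \oplus \Lie x, \qquad \Lie r_{t+2} = \Lie a \oplus \Lie y.$$
Both $\Lie x$ and $\Lie y$ are isotropic for the alternating form $\kappa(f, [\cdot,\cdot])$. Since $\ad f$ is injective on vectors of positive $h$-weight, the radical of this form on $\Lie x \oplus \Lie y$ is $\Lie k_t$.

Thus $\exp(\Lie k_t)$ normalizes $(R_t, \psi_f)$, and $\exp(\Lie a \oplus \Lie x \oplus \Lie y)$ acts on
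$$W = \pi_{\exp(\Lie a \oplus \Lie k_t), \psi_f}$$
through a Heisenberg group with Lagrangians $\Lie x$ and $\Lie y / \Lie k_t$. By the Stone--von Neumann theorem, $W$ is a multiple of the Schr\"odinger representation. Hence $v \mapsto \int_{\Lie x} \exp(x) v \, dx$ induces an isomorphism from $W_{\exp \Lie x} = \pi[t]_{\exp(\Lie k_t)}$ onto $W_{\exp \Lie y} = \pi[t+2]$. A change of variables in the integral gives the stated twist.
\qed

\section{Shalika functionals}

\subsection{The Shalika subgroup}
\label{SecSha}

Write $k^6 = k^3 \otimes k^2$. Give $k^3$ the symmetric form whose Gram matrix has ones on the antidiagonal and zeros elsewhere, and give $k^2$ a symplectic form. This embeds $SO_3 \times PGL_2$ in $PGSp_6$. Take the principal triple of $\Lie{so}_3$ with $h = \diag(2,0,-2)$; its centralizer is $PGL_2$. The positive eigenspaces of $h$ exponentiate to the group $U_S$ of symplectic matrices, in $2 \times 2$ blocks,
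\begin{equation}
\label{US}
u = \begin{pmatrix} 1 & A & \ast \\ 0 & 1 & A - \tr A \\ 0 & 0 & 1 \end{pmatrix}.
\end{equation}
After scaling $f$, we have $\psi_f(u) = \psi(\tr A)$. The \textbf{Shalika subgroup} is $S = PGL_2 \ltimes U_S$. Let $\psi_S$ extend $\psi_f$ trivially on $PGL_2$. Changing $\psi$ only conjugates $\psi_S$, by an element of the diagonal torus of $SO_3$. For a representation $\pi$ of $PGSp_6$, put
$$V(\pi) = \pi_{U_S, \psi_f}, \qquad \Sh(\pi) = \Hom_S(\pi, \psi_S) = \Hom_{PGL_2}(V(\pi), \CC).$$

Let $z(y) = \diag(y,1) \in PGL_2$, let $T = z(k^\times)$, and let $B = TN_0$ be the upper triangular subgroup of $PGL_2$. The parabolic subgroup of $PGSp_6$ defined by $z$ is the Siegel parabolic. Its Levi factor $L$ has center $T$, and $f$ is regular in the Lie algebra of $L$.

\subsection{Uniqueness and exactness}

\begin{prop}
\label{Kir}
For any representation $\pi$ of $PGSp_6$, there is an exact sequence of $T$-modules
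$$0 \rightarrow C_c^\infty(T) \otimes \Wh_{PGSp_6}(\pi) \rightarrow V(\pi)_{N_0} \rightarrow \Wh_L(r(\pi)) \otimes |y| \rightarrow 0.$$
\end{prop}
\proof
Apply Section \ref{SecEx} to $(f,h,z)$. The $h$-weights on $\g_{\pm 1}$ are $4,2,0,0,-2,-4$. So $R_0 = U_S$, $\exp(\Lie k_0) = N_0$ and $\Lie k_2 = 0$. Two applications of Lemma \ref{Exchange} give
$$V(\pi)_{N_0} \isom \pi[4] \otimes |y|^{-2}.$$
The group $R_6 = R_4 \exp(\Lie k_4)$ is a maximal unipotent subgroup. The character $\psi_f$ is nontrivial on the two simple root groups in $L$, and $\exp(\Lie k_4)$ is the third simple root group. Apply (F4) to $T \ltimes \exp(\Lie k_4)$. A nontrivial character of $\exp(\Lie k_4)$ yields $\Wh_{PGSp_6}(\pi)$. The trivial character yields $\pi[6] = \Wh_L(r(\pi)) \otimes |y|^3$, because the modulus of the Siegel parabolic is $|y|^6$ on $T$.
\qed

\begin{cor}
\label{ShCor}
\begin{enumerate}
\item If $T$ acts trivially on $r(\pi)$, then $\Sh(\pi)$ embeds in the dual of $\Wh_{PGSp_6}(\pi)$. In particular, $\dim \Sh(\sigma) \leq 1$ for a supercuspidal irrep $\sigma$.
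\item The functor $\pi \mapsto \pi_{S, \psi_S}$ is exact on representations with $r(\pi) = 0$.
\end{enumerate}
\end{cor}
\proof
A Shalika functional is a $T$-invariant functional on $V(\pi)_{N_0}$. In the situation of (1), $T$ acts on the last term of the sequence by $|y|$, so such a functional is determined by its restriction to the first term. Finally, $C_c^\infty(T)$ has only one invariant functional up to scalars.

If $r(\pi) = 0$, then $V(\pi)_{N_0}$ is a multiple of $C_c^\infty(T)$, hence projective. Therefore
$$\Ext^1_{PGL_2}(V(\pi), \Ind_B^{PGL_2} \delta_B) = \Ext^1_T(V(\pi)_{N_0}, \delta_B) = 0.$$
Moreover $\Ext^2_{PGL_2}$ vanishes identically, since tensoring with the chain complex of the Bruhat--Tits tree gives projective resolutions of length one. The sequence $0 \rightarrow \St \rightarrow \Ind_B^{PGL_2} \delta_B \rightarrow \CC \rightarrow 0$ now shows that $\Ext^1_{PGL_2}(V(\pi), \CC) = 0$. Thus $\Sh$ is exact on these representations, and $\Sh(\pi)$ is the dual of $\pi_{S,\psi_S}$.
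\qed

\subsection{A cuspidality criterion}

Put $\Sigma = \cInd_S^{PGSp_6} \psi_S$.

\begin{lem}
\label{Cusp}
Let $\pi$ be an irreducible subrepresentation of $\Gamma(G_2)$ or $\Gamma(PGL_3)$, or an irreducible subrepresentation of $\Sigma$ with $r(\pi) = 0$. Then $\pi$ is supercuspidal.
\end{lem}
\proof
Write the ambient representation as $\cInd_H^G \chi$, and let $\s$ be the block of $\pi$. By (F3), the $\s$-component of $\cInd_H^G \chi$ is the space of $(H, \chi^{-1})$-coinvariants of $C_c^\infty(G)_\s$. Under left translation, $C_c^\infty(G)_\s$ lies in the block contragredient to $\s$.

The coinvariants functor is exact on that block. In the Gelfand--Graev cases, this is because $H$ is unipotent. In the remaining case $r$ vanishes on the block by (F2), and Corollary \ref{ShCor}(2) applies.

Each nonzero element of $\mathcal Z_\s$ acts injectively on $C_c^\infty(G)_\s$, by (F1). It therefore acts injectively on the coinvariants, and on $\pi$. But $\mathcal Z_\s$ acts on $\pi$ by a character. Hence $\mathcal Z_\s = \CC$, and $\s$ is supercuspidal.
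\qed

\section{Theta correspondence}

\subsection{Minimal representations}

We quote three properties of $\Pi_6$ and $\Pi_7$. They are also inputs to \cite{SW}, and as there we use them in every residue characteristic; see \cite{GS2}.
\begin{description}
\item[M1] \cite[Proposition 17]{GS1} As a representation of $G_2$, $\Wh_{PGSp_6}(\Pi_7) \isom \Gamma(G_2)$.

\item[M2] \cite[Theorem 5.3]{MS} The $G_2 \times L$-module $r(\Pi_7)$ has a finite filtration in which one quotient is $\Pi_6$, with $L$ acting through $PGL_3$. The other quotients have no supercuspidal subquotient, either for $G_2$ or for $L$.

\item[M3] \cite[Theorem 6.1]{MS}, \cite[p.~213]{GrS} Let $\mathcal J$ be the Jordan algebra $M_3(k)$ if $n=6$, and that of self-adjoint operators on the symplectic space $k^6$ if $n=7$. It has a trace, an adjoint $x^\sharp$ and a cubic norm $\det$, and $PGL_3$ or $PGSp_6$ acts on it by conjugation. Let $N_n$ be the unipotent radical of the Heisenberg parabolic of $E_n$, with center $Z$. Its characters form the Freudenthal space $k \oplus \mathcal J \oplus \mathcal J \oplus k$.

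The kernel of $(\Pi_n)_Z \rightarrow (\Pi_n)_{N_n}$ is $C_c^\infty(\Omega)$, where $\Omega$ is the minimal nonzero orbit of characters. Here $N_n$ acts pointwise, and the Levi factor acts geometrically up to a positive character. The points of $\Omega$ with first coordinate $1$ are the $(1,x,x^\sharp, \det x)$.
\end{description}

\subsection{Whittaker coinvariants}

The two halves of the next lemma appear in \cite{GS1} and \cite{SW}. We give one proof for both.

\begin{lem}
\label{WhG2}
We have $\Wh_{G_2}(\Pi_6) \isom \Gamma(PGL_3)$ and $\Wh_{G_2}(\Pi_7) \isom \Sigma$.
\end{lem}
\proof
A maximal unipotent subgroup of $G_2$ is $N \rtimes U_\alpha$, where $N$ is the Heisenberg radical and $\alpha$ is the short simple root. We have $Z \subset N \subset N_n$, and the character $(a,x,x',b)$ of $N_n$ restricts to the character $(a, \tr x, \tr x', b)$ of $N$. A generic character restricts to $(1,0,0,0)$.

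By (M3), the twisted $N$-coinvariants of $\Pi_n$ are therefore the functions in $C_c^\infty$ of
$$\{ x \in \mathcal J : \tr x = \tr x^\sharp = \det x = 0 \} = \{ x \in \mathcal J : x^3 = 0 \}.$$
On this set $x^\sharp = x^2$. The group $U_\alpha \isom k$ acts by the Freudenthal translations attached to scalars, which here are
$$x \mapsto x + t (1 \times x^\sharp) = x - t x^2.$$
Points with $x^2 = 0$ are fixed, so they contribute nothing to the $(U_\alpha, \psi)$-coinvariants.

The other points form a single orbit. For $PGL_3$ this is the Jordan normal form. For $PGSp_6$, the Jordan blocks of a self-adjoint operator come in pairs, so $k^6$ is free of rank two over $k[x]$. The symplectic form is the coefficient of $x^2$ in a unimodular alternating $k[x]$-bilinear form, and such a form has a symplectic basis.

Take $x_0 = E_{12} + E_{23}$, in $2 \times 2$ blocks if $n=7$. An element preserving the line $x_0 + k x_0^2$ is block upper triangular with equal diagonal blocks. For such an element $g$, with blocks $g_{ij}$,
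$$g x_0 g^{-1} = x_0 + c(g) x_0^2, \qquad c(g) = (g_{12} - g_{23}) g_{11}^{-1}.$$
Thus the stabilizer of the line is a maximal unipotent subgroup of $PGL_3$, or the group $S$. The $(U_\alpha, \psi)$-coinvariants are compactly induced from its character $\psi(\pm c(g))$. This character is generic for $PGL_3$. For $PGSp_6$ it is $\psi_S^{\pm 1}$, by \eqref{US}.
\qed

Taking supercuspidal parts for $G_2$, we obtain direct summands
\begin{equation}
\label{Sums}
\bigoplus_{\tau \in \Irr_g^\circ(G_2)} \Theta_6(\tau) \subset \Gamma(PGL_3), \qquad \bigoplus_{\tau \in \Irr_g^\circ(G_2)} \Theta_7(\tau) \subset \Sigma.
\end{equation}
By (F3) and Corollary \ref{ShCor}(1), a supercuspidal irrep occurs at most once in either ambient space. Every supercuspidal irrep of $PGL_3$ is generic, so it occurs in $\Gamma(PGL_3)$. A supercuspidal irrep $\sigma$ occurs in $\Sigma$ if and only if $\Sh(\sigma) \neq 0$.

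\subsection{Construction of the dichotomy}

\begin{prop}
\label{Alt}
Every $\tau \in \Irr_g^\circ(G_2)$ satisfies exactly one of the alternatives in Theorem \ref{Main}. In the first, $\Sh(\sigma) \neq 0$.
\end{prop}
\proof
Put $\Theta = \Theta_7(\tau)$. Since $\tau$ occurs once in $\Gamma(G_2)$, (M1) shows that $\Wh_{PGSp_6}(\Theta)$ is a line. By (M2), $r(\Theta) = \Theta_6(\tau)$, on which $T$ acts trivially. Now \eqref{Sums}, (F3) and Corollary \ref{ShCor}(1) give
$$1 \leq \dim \End(\Theta) \leq \dim \Sh(\Theta) \leq \dim \Wh_{PGSp_6}(\Theta) = 1.$$
By (F1), $\Theta$ is a union of subrepresentations of finite length, and it has a single cuspidal support.

Suppose that $\Theta_6(\tau) = 0$. An irreducible subrepresentation $\sigma \subset \Theta$ is supercuspidal by Lemma \ref{Cusp}, and so it is a direct summand. As $\End(\Theta) = \CC$, we get $\Theta = \sigma$.

Suppose that $\Theta_6(\tau) \neq 0$. Being equal to $r(\Theta)$, it is a union of subrepresentations of finite length, so it contains an irrep $\rho$. By \eqref{Sums} and Lemma \ref{Cusp}, $\rho$ is supercuspidal. Hence every irreducible subquotient of $\Theta$ is a constituent of $i(\rho)$, and has nonzero image under $r$. The composition factors of $r(i(\rho))$ are $\rho$ and $\tilde\rho$, and each occurs at most once in $\Theta_6(\tau)$.

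If $\rho \isom \tilde\rho$, it follows that $\Theta_6(\tau) = \rho$ and that $\Theta$ is irreducible. If $\rho \not\isom \tilde\rho$, then $i(\rho)$ is irreducible by Bruhat's criterion, so $\Theta = i(\rho)$ and $\Theta_6(\tau) = \rho \oplus \tilde\rho$. In both cases $\Theta$ is generic.
\qed

\subsection{Bijectivity}

\begin{thm}
\label{Bij}
The map $\Delta$ is a bijection from $\Irr_g^\circ(G_2)$ onto
$$\{ \sigma \in \Irr_g^\circ(PGSp_6) : \Sh(\sigma) \neq 0 \} \sqcup \frac{\Irr_g^\circ(PGL_3)}{\Contra}.$$
\end{thm}
\proof
Injectivity follows from multiplicity one in \eqref{Sums}. For surjectivity, take $\sigma$ or $\rho$ in the target, and let $\s$ be the block of $\sigma$ or of $i(\rho)$.

First, $\Sigma_\s$ has finite length and $T$ acts trivially on $r(\Sigma_\s)$. For $\sigma$ this is clear, since $\Sigma_\s = \sigma$. For $\rho$, note that by (M2) and Lemma \ref{WhG2} the part of $r(\Sigma)$ which is supercuspidal for $L$ is the supercuspidal part of $\Gamma(PGL_3)$. So $r(\Sigma_\s)$ is the sum, without multiplicity, of those finitely many unramified twists of $\rho$ and $\tilde\rho$ which are trivial on $T$. In particular it contains $\rho$. Since $r$ kills no irrep in $\s$, the length of $\Sigma_\s$ is finite.

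Let $\Pi'$ be the direct summand of $\Pi_7$ which lies in $\s$ for $PGSp_6$ and in the non-supercuspidal blocks for $G_2$. Put
$$\Sigma' = \Wh_{G_2}(\Pi') \subset \Sigma_\s, \qquad \Gamma' = \Wh_{PGSp_6}(\Pi') \subset \Gamma(G_2).$$
The space $\Wh_{G_2}(\Gamma') = \Wh_{PGSp_6}(\Sigma')$ is finite-dimensional. By (F3), so is $\End(\Gamma')$. If $\Gamma'$ were nonzero, it would contain an irrep by (F1). This irrep would be supercuspidal by Lemma \ref{Cusp}, contrary to the definition of $\Pi'$.

Thus $\Gamma' = 0$, and so $\Wh_{PGSp_6}(\Sigma') = 0$. Corollary \ref{ShCor}(1) gives $\Sh(\Sigma') = 0$, and then (F3) gives $\Sigma' = 0$. In other words, $\Sigma_\s \subset \bigoplus_\tau \Theta_7(\tau)$. So for some $\tau \in \Irr_g^\circ(G_2)$, either $\sigma \subset \Theta_7(\tau)$, or $\rho \subset r(\Theta_7(\tau)) = \Theta_6(\tau)$.
\qed

\section{L-functions and periods}

To finish the proof of Theorem \ref{Main}, we need only the following.

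\begin{thm}
\label{Spin}
Let $\sigma \in \Irr_g^\circ(PGSp_6)$. Then $L(\sigma, Spin, s)$ has a pole at $s=0$ if and only if $\Sh(\sigma) \neq 0$.
\end{thm}

\subsection{Subgroups of $F_4$}

From now on $\g$ is the Lie algebra of $F_4$. Its roots are $\pm \eps_i$, $\pm \eps_i \pm \eps_j$ and $\frac12(\pm 1, \pm 1, \pm 1, \pm 1)$, and we write $\g^\alpha$ for a root space. The standard inner product identifies each long root with its coroot. A long root $\alpha$ thus defines a Heisenberg parabolic $P_\alpha = M_\alpha N_\alpha$. The center of $M_\alpha$ is $\alpha^\vee(k^\times)$, and the quotient by it is $PGSp_6$.

We use the base
$$\gamma' = \eps_4 - \eps_3, \quad \gamma = \eps_3 - \eps_1, \quad \mu = \tfrac12(1,1,-1,-1), \quad \mu' = \tfrac12(1,-1,1,1),$$
whose Dynkin diagram has these nodes in this order. We also use the long roots
$$\beta = \eps_2 + \eps_3, \qquad \beta' = \eps_2 + \eps_4.$$
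Both are orthogonal to $\mu$ and $\mu'$, and $\beta'$ is the highest root. Choose nonzero vectors $f_\alpha \in \g^{-\alpha}$, and put
$$f = f_\mu + f_{\mu'}, \qquad h = (4,0,0,0).$$
These belong to a triple of type $\tilde A_2$. Let $Q$ be the parabolic subgroup defined by $h$, with unipotent radical $U$ and Levi factor of type $B_3$. Write $\g(j)$ for the $j$-eigenspace of $h$.

The centralizer $C$ of the triple is the group $G_2 \subset Spin_7$ fixing the non-isotropic spinor $f$; cf.\ \cite[\S 13.1]{Car}. It acts on $\g(-4)$ by its seven-dimensional representation. The cocharacters $\beta^\vee$ and $\beta'^\vee$ generate a maximal torus of $C$. Put
$$H = C \ltimes U,$$
and let $\psi_H$ be the character which is trivial on $C$ and equal to $\psi_f$ on $U$.

The group $P = C \cap P_\beta = DN$ is the Heisenberg parabolic of $C$, with Levi factor $D \isom GL_2$. Let $\nu = |\beta|$, a character of $M_\beta$. Then
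$$\delta_{P_\beta} = \nu^8, \qquad \delta_P = \nu^3, \qquad \nu(\beta^\vee(a)) = |a|^2, \qquad \nu(\beta'^\vee(a)) = |a|.$$
Let $\g_{i,j}$ be the bigrading by $(\beta^\vee, h)$. From the list of roots, the $h$-weights on $\g_{\pm 1}$ are $4,2,0,-2,-4$, with multiplicities $2,2,6,2,2$. In particular
\begin{equation}
\label{Det}
\left| \det \Ad \right| = \nu^{-2} \quad \mbox{for $D$ acting on } \g_{-1,2} \oplus \g_{-1,4},
\end{equation}
as one sees on the center of $D$.

The element $f$ is regular in a Levi subalgebra of type $A_2$ of the Lie algebra of $M_\beta$. So we may identify the adjoint quotient of $M_\beta$ with $PGSp_6$ in such a way that our triple is that of Section \ref{SecSha}. Then $D$ maps onto $PGL_2$, and $U \cap M_\beta$ maps isomorphically to $U_S$. We regard $V = V(\sigma)$ as a representation of $D$, so that $\Sh(\sigma) = \Hom_D(V, \CC)$.

\subsection{Reducibility}

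Put
$$I(s) = \Ind_{P_\beta}^{F_4}(\sigma \otimes \nu^{4+s}).$$
The character $\beta$ is the fundamental weight attached to $P_\beta$, so this is Shahidi's normalization. The first of the two representations of the dual Levi occurring in his method is the spin representation. The reflection in $\beta$ fixes $\sigma$ and inverts $\nu$, so $I(1)$ and $I(-1)$ have the same composition factors. We quote \cite[Corollary 7.6 and Theorem 8.1]{Sha}:
\begin{description}
\item[S] $L(\sigma, Spin, s)$ has a pole at $s=0$ if and only if $I(1)$ is reducible. In that case $I(1)$ has length two, and its Langlands quotient $J$ is not generic.
\end{description}
In the reducible case, the composition factors $\sigma \nu^3$ and $\sigma \nu^5$ of $I(1)_{N_\beta}$ are shared between the two constituents. Since $J \subset I(-1)$, we have
\begin{equation}
\label{JN}
J_{N_\beta} = \sigma \otimes \nu^3.
\end{equation}

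\subsection{Periods of the induced representation}

\begin{prop}
\label{Mackey}
We have $\Hom_H(I(1), \psi_H) \isom \Sh(\sigma)$ and $\Hom_H(I(-1), \psi_H) = 0$.
\end{prop}
\proof
View $I(s)$ as a space of sections over the variety of lines $\ell \subset \g$ conjugate to $\g^\beta$. The stabilizer $P_\ell$ of $\ell$ is a Heisenberg parabolic, and its unipotent radical $N_\ell$ acts trivially on the fibre at $\ell$.

The Weyl group of $B_3$ has three orbits on the long roots, on which $h$ takes the values $4$, $0$, $-4$. So $Q$ has three orbits $O_4$, $O_0$, $O_{-4}$ on this variety, the last being open. Each $U$-orbit in $O_j$ contains exactly one line in $\g(j)$. The $(U, \psi_f)$-coinvariants of the sections over $O_j$ form a sheaf on the set of these lines, whose stalks are computed on the individual $U$-orbits \cite[2.36]{BZ}.

\begin{description}
\item[The orbits $O_4$ and $O_0$]
Let $\ell = kx \subset \g(j)$, with $j = 4$ or $0$. The Lie algebra of $U \cap N_\ell$ contains $[x, \g(2-j)]$. The stalk at $\ell$ vanishes unless $\psi_f$ is trivial on $U \cap N_\ell$, and this requires $[f,x] = 0$. In that case $j = 0$ and $x$ lies in the Lie algebra of $C$. Since $(\ad x)^3 = 0$, $x$ is a long root vector of $C$. So $\ell$ lies in the closed $C$-orbit of $\g^\beta$, whose stabilizer is $P$.

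At $\g^\beta$, the character $\psi_f$ is trivial on $U \cap N_\beta$. The stalk is obtained by integrating over $(U \cap P_\beta) \backslash U$, whose tangent space is $\g_{-1,2} \oplus \g_{-1,4}$. By \eqref{Det}, it is $V \otimes \nu^{4+s-2}$, with $N$ acting trivially. Thus these two orbits together contribute $\Ind_P^C(V \otimes \nu^{s+2})$.

\item[The orbit $O_{-4}$]
The group $C$ is transitive on the isotropic lines in $\g(-4)$, so $O_{-4}$ is a single $H$-orbit. Take $\ell = \g^{\eps_2 - \eps_1}$, and let $\lambda = \beta + \beta' = (0,2,1,1)$, a cocharacter of $C$. Let $H_\lambda$ be the unipotent subgroup of $H$ contracted by $\lambda$. The character $\psi_H$ is trivial on $H_\lambda$, since $\lambda$ fixes $\psi_H$.

Seven roots of $M_{\eps_2 - \eps_1}$ are positive on $\lambda$:
$$\eps_1 + \eps_2, \quad \tfrac12(1,1,1,\pm 1), \quad \tfrac12(1,1,-1,1); \qquad \eps_3, \quad \eps_4, \quad \eps_3 + \eps_4.$$
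The first four are roots of $U$. For the others, $C \subset Spin_7$ has short root vectors, with both components nonzero, in
$$\g^{\eps_3} \oplus \g^{\eps_2 - \eps_4}, \qquad \g^{\eps_4} \oplus \g^{\eps_2 - \eps_3}, \qquad \g^{\eps_3 + \eps_4} \oplus \g^{\eps_2}.$$
The second summands lie in the Lie algebra of $N_\ell$. Hence $H_\lambda \cap P_\ell$ maps onto the unipotent radical of a proper parabolic subgroup of $P_\ell / N_\ell$. As $\sigma$ is supercuspidal, the sections supported in $O_{-4}$ have no nonzero $(H, \psi_H)$-equivariant functional.
\end{description}
By exactness of the $(U,\psi_f)$-coinvariants, we conclude that
$$\Hom_H(I(s), \psi_H) = \Hom_C(\Ind_P^C(V \otimes \nu^{s+2}), \CC) = \Hom_D(V \otimes \nu^{s+2}, \nu^3).$$
For $s=1$ this is $\Sh(\sigma)$. For $s=-1$ it vanishes, since the central characters differ.
\qed

\subsection{Periods of the Langlands quotient}

\begin{prop}
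\label{Quot}
If $I(1)$ is reducible, then $\Hom_H(J, \psi_H) \neq 0$.
\end{prop}
\proof
Put $W = J_{U, \psi_f}$, a representation of $C$. We first compute $\Hom_P(W, \nu^c)$ for $c = 0$ and $c = 3$.

\textit{Stage 1: Exchange along $\beta$.}
Apply Section \ref{SecEx} to $(f,h,\beta^\vee)$. Here $R_0 = U \exp(\g^\beta)$, $R_0 \exp(\Lie k_0) = UN$ and $\Lie k_2 = 0$. So Lemma \ref{Exchange} and \eqref{Det} give
$$W_N \isom J[4] \otimes \nu^{-2}.$$
Next, $R_6 = R_4 \exp(\Lie k_4) = (U \cap M_\beta) N_\beta$, so $J[6] = V \otimes \nu^3$ by \eqref{JN}.

The plane $\Lie k_4 = \g^{\eps_2 - \eps_1} \oplus \g^\gamma$ is a standard representation of $D \isom GL_2$. Put $f' = f + f_\gamma$. Then $\psi_{f'}$ agrees with $\psi_f$ on $R_4$ and is nontrivial on $\exp(\Lie k_4)$. Its stabilizer in $D$ is $AN_0$. Here $A = \beta'^\vee(k^\times)$, and $N_0$ is the root group of $D$ with Lie algebra in $\g^{\eps_4} \oplus \g^{\eps_2 - \eps_3}$. Both $A$ and $N_0$ centralize $f'$. By (F4), there is an exact sequence of $D$-modules
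\begin{equation}
\label{Seq}
0 \rightarrow \cInd_{AN_0}^D E \rightarrow W_N \otimes \nu^2 \rightarrow V \otimes \nu^3 \rightarrow 0, \qquad E = J_{R_6, \psi_{f'}}.
\end{equation}

\textit{Stage 2: Exchange along $\beta'$.}
The element $f'$ is regular in the Lie algebra of $M_{\beta'}$, with neutral element $h' = (4,3,6,-3)$. Apply Section \ref{SecEx} to $(f', h', \beta'^\vee)$, marking the resulting objects with a prime. The identity
$$h + 6 \beta = h' + 3 \beta'$$
shows that $R_6 = R_3'$, and so $E = J[3]'$.

The $h'$-weights on $\g_{\pm 1}'$ are $\pm 9, \pm 7, \pm 5$, once each, and $\pm 3, \pm 1$, twice each. Thus $\Lie k_3'$ is a line, $\Lie k_5' = \Lie k_7' = 0$, and $\Lie k_9' = \g^{\gamma'}$. The Lie algebra of $N_0$ lies in $\g'_{1,-3}$ and commutes with $f'$, so it equals $\Lie k_3'$. Three applications of Lemma \ref{Exchange} give, for the action of $\beta'^\vee(a) \in A$,
$$E_{N_0} \isom J[9]' \otimes |a|^{-3}.$$

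Now $R_{11}' = R_9' \exp(\g^{\gamma'})$ is the maximal unipotent subgroup for our base. Any nontrivial character of $\exp(\g^{\gamma'})$ extends $\psi_{f'}$ to a generic character of it. \emph{Since $J$ is not generic}, (F4) gives
$$J[9]' = J[11]' = \Wh_{M_{\beta'}}(J_{N_{\beta'}}).$$
The parabolics $P_\beta$ and $P_{\beta'}$ are conjugate. By \eqref{JN} and the genericity of $\sigma$, this space is a line on which $\beta'^\vee(a)$ acts by $|a|^6$. Hence $E_{N_0}$ is the character $|a|^3$.

\textit{Stage 3: The action of $G_2$.}
For $c = 0$ or $3$, the center of $D$ acts by different characters on $\nu^{c+2}$ and on the last term of \eqref{Seq}. So a $\nu^{c+2}$-equivariant functional on the first term extends uniquely to the middle term. As $\delta_{AN_0}(\beta'^\vee(a)) = |a|$, we obtain
$$\Hom_P(W, \nu^c) = \Hom_D(\cInd_{AN_0}^D E, \nu^{c+2}) = \Hom_A(|a|^3, |a|^{c+3}).$$
This is nonzero for $c=0$ and zero for $c=3$. By Frobenius reciprocity, there is a nonzero $C$-map $W \rightarrow \Ind_P^C \CC$, but none from $W$ to $\Ind_P^C \delta_P$.

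The representations $\Ind_P^C \CC$ and $\Ind_P^C \delta_P$ have length two and the same composition factors \cite{Mui}. The trivial representation is a subrepresentation of the first and a quotient of the second. Therefore $(\Ind_P^C \CC) / \CC$ embeds in $\Ind_P^C \delta_P$. It follows that our map $W \rightarrow \Ind_P^C \CC$ takes values in the constants. It is then a nonzero element of $\Hom_C(W, \CC) = \Hom_H(J, \psi_H)$.
\qed

\subsection{Conclusion}

\proof[Proof of Theorem \ref{Spin}]
Suppose that $\Sh(\sigma) \neq 0$. By Proposition \ref{Mackey}, $I(1)$ and $I(-1)$ are not isomorphic. They have the same composition factors, so $I(1)$ is reducible. By (S), the L-function has a pole at $s=0$.

Conversely, if it has a pole, then $I(1)$ is reducible by (S). Proposition \ref{Quot} gives a nonzero $(H,\psi_H)$-equivariant functional on its quotient $J$, and hence on $I(1)$. By Proposition \ref{Mackey}, $\Sh(\sigma) \neq 0$.
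\qed

\medskip
Proposition \ref{Alt} and Theorems \ref{Bij} and \ref{Spin} together prove Theorem \ref{Main}.

\begin{thebibliography}{99}

\bibitem{BD}
J.~Bernstein.
\newblock Le ``centre'' de Bernstein (r\'edig\'e par P.~Deligne).
\newblock In {\em Repr\'esentations des groupes r\'eductifs sur un corps local}, pages 1--32. Hermann, Paris, 1984.

\bibitem{BZ}
I.~N. Bernstein and A.~V. Zelevinsky.
\newblock Representations of the group $GL(n,F)$, where $F$ is a local non-Archimedean field.
\newblock {\em Russian Math. Surveys}, 31(3):1--68, 1976.

\bibitem{BG}
D.~Bump and D.~Ginzburg.
\newblock Spin $L$-functions on symplectic groups.
\newblock {\em Internat. Math. Res. Notices}, (8):153--160, 1992.

\bibitem{BH}
C.~J. Bushnell and G.~Henniart.
\newblock Generalized Whittaker models and the Bernstein center.
\newblock {\em Amer. J. Math.}, 125:513--547, 2003.

\bibitem{Car}
R.~W. Carter.
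\newblock {\em Finite groups of Lie type: conjugacy classes and complex characters}.
\newblock Wiley, 1985.

\bibitem{CS}
K.~Y. Chan and G.~Savin.
\newblock A vanishing Ext-branching theorem for $(GL_{n+1}(F), GL_n(F))$.
\newblock {\em Duke Math. J.}, 170, 2021.

\bibitem{GS1}
W.~T. Gan and G.~Savin.
\newblock Endoscopic lifts from $PGL_3$ to $G_2$.
\newblock {\em Compos. Math.}, 140(3):793--808, 2004.

\bibitem{GS2}
W.~T. Gan and G.~Savin.
\newblock On minimal representations definitions and properties.
\newblock {\em Represent. Theory}, 9:46--93, 2005.

\bibitem{GS3}
W.~T. Gan and G.~Savin.
\newblock Howe duality and dichotomy for exceptional theta correspondences.
\newblock {\em Invent. Math.}, 232, 2023. arXiv:2102.00372.

\bibitem{GS4}
W.~T. Gan and G.~Savin.
\newblock The local Langlands conjecture for $G_2$.
\newblock {\em Forum Math. Pi}, 11, 2023. arXiv:2209.07346.

\bibitem{GH}
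D.~Ginzburg and J.~Hundley.
\newblock A new tower of Rankin--Selberg integrals.
\newblock {\em Electron. Res. Announc. Amer. Math. Soc.}, 12, 2006. arXiv:math/0512093.

\bibitem{GRS}
D.~Ginzburg, S.~Rallis, and D.~Soudry.
\newblock {\em The descent map from automorphic representations of $GL(n)$ to classical groups}.
\newblock World Scientific, 2011.

\bibitem{GGS}
R.~Gomez, D.~Gourevitch, and S.~Sahi.
\newblock Generalized and degenerate Whittaker models.
\newblock {\em Compos. Math.}, 153:223--256, 2017.

\bibitem{GrS}
B.~H. Gross and G.~Savin.
\newblock Motives with Galois group of type $G_2$: an exceptional theta-correspondence.
\newblock {\em Compositio Math.}, 114(2):153--217, 1998.

\bibitem{HKT}
M.~Harris, C.~Khare, and J.~Thorne.
\newblock A local Langlands parameterization for generic supercuspidal representations of $p$-adic $G_2$.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 56, 2023.

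\bibitem{MS}
K.~Magaard and G.~Savin.
\newblock Exceptional $\Theta$-correspondences. I.
\newblock {\em Compositio Math.}, 107(1):89--123, 1997.

\bibitem{MW}
C.~M{\oe}glin and J.-L. Waldspurger.
\newblock Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques.
\newblock {\em Math. Z.}, 196:427--452, 1987.

\bibitem{Mui}
G.~Mui\'c.
\newblock The unitary dual of $p$-adic $G_2$.
\newblock {\em Duke Math. J.}, 90:465--493, 1997.

\bibitem{MuS}
G.~Mui\'c and G.~Savin.
\newblock Symplectic-orthogonal theta lifts of generic discrete series.
\newblock {\em Duke Math. J.}, 101(2):317--333, 2000.

\bibitem{PWZ}
A.~Pollack, C.~Wan, and M.~Zydor.
\newblock A $G_2$-period of a Fourier coefficient of an Eisenstein series on $E_6$.
\newblock {\em Israel J. Math.}, 234, 2019. arXiv:1804.07227.

\bibitem{Ren}
D.~Renard.
\newblock {\em Repr\'esentations des groupes r\'eductifs $p$-adiques}.
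\newblock Cours Sp\'ecialis\'es 17. Soc. Math. France, 2010.

\bibitem{SW}
G.~Savin and M.~H. Weissman.
\newblock Dichotomy for generic supercuspidal representations of $G_2$.
\newblock {\em Compos. Math.}, 147:735--783, 2011. arXiv:0908.3340.

\bibitem{Sha}
F.~Shahidi.
\newblock A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups.
\newblock {\em Ann. of Math. (2)}, 132(2):273--330, 1990.

\bibitem{Vo}
S.~C. Vo.
\newblock The spin $L$-function on the symplectic group $GSp(6)$.
\newblock {\em Israel J. Math.}, 101:1--71, 1997.

\end{thebibliography}
\end{document}
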